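\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition} \newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cH}{{\mathcal H}}

\begin{document}

\title[An elementary energy estimate for random data wave equations]{On an elementary energy estimate for energy sub-critical wave equations on $\bR^3$ with random data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of L\"uhrmann and Mendelson that the defocusing wave equation on $\bR^3$ with exponent $3<p<5$ is almost surely globally well-posed for randomized data below the energy space. We average the potential energy in time, over a window whose length depends on the amplitude of the solution at the given point. A pointwise inequality then controls the growth of the energy, and no Littlewood-Paley theory, fractional chain rule or approximation of the data is needed. The argument covers all regularities $\frac{p-3}{p-1}<s<1$.
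\end{abstract}

\thanks{\textit{2020 Mathematics Subject Classification.} 35L05, 35L71, 35R60}
\thanks{\textit{Key words and phrases.} nonlinear wave equation; random initial data; modified energy}

\maketitle

\section{Introduction}

The subject of this note is the defocusing nonlinear wave equation
\begin{equation} \label{equ:ivp}
 \left\{ \begin{aligned}
  -\partial_t^2 u + \Delta u &= F(u) := |u|^{p-1} u \text{ on } \bR \times \bR^3, \\
  (u, \partial_t u)|_{t=0} &= (f_1, f_2) \in H^s_x(\bR^3) \times H^{s-1}_x(\bR^3),
 \end{aligned} \right.
\end{equation}
for real-valued $u$ and $3<p<5$. L\"uhrmann and Mendelson \cite[Theorem 1.1]{LM2} proved that for $\frac{p-1}{p+1}<s<1$, a unit-scale randomization of the data almost surely produces a unique global solution. Our purpose is to give a simpler proof of their theorem. It rests on the time-averaged energy \eqref{equ:energy} below, whose derivative can be estimated by one-variable calculus.

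\medskip

The critical regularity for the scaling symmetry of \eqref{equ:ivp} is $s_c = \frac32 - \frac{2}{p-1}$. The problem is locally well-posed for $s \geq s_c$ by the work of Lindblad and Sogge \cite{LS}, and ill-posed for $0<s<s_c$, see \cite{CCT}. The use of random data to go beyond the deterministic theory originates with Bourgain \cite{B96} and, for wave equations, with Burq and Tzvetkov \cite{BT1}. For the cubic equation on $\bT^3$, Burq and Tzvetkov \cite{BT2} obtained global solutions by subtracting the free wave and applying Gronwall's inequality to the energy of the remainder. For $p>3$ their estimate becomes superlinear in the energy. A first result in this range was obtained in \cite{LM1} by a high-low argument. Oh and Pocovnicu \cite{OP} then recovered a linear estimate for $p=5$ by an integration by parts that moves a time derivative onto the free wave.

\medskip

The three works closest to ours build on this idea. Each has to pair the time derivative of the free wave, which is only a distribution, with a non-polynomial function of the solution. In \cite{LM2} this is done by a paraproduct decomposition, the fractional chain rule and interpolation of Sobolev spaces. Sun and Xia \cite{SX} reached the better range $s>\frac{p-3}{p-1}$ on $\bT^3$ by a Littlewood-Paley analysis of solutions with truncated data, followed by a passage to the limit. Latocca \cite{La} used Besov spaces and the Gagliardo-Nirenberg inequality to treat both $\bR^3$ and $\bT^3$, including the endpoint $s=\frac{p-3}{p-1}$. In the proof below the free wave is not differentiated in the energy estimate, so this pairing does not arise.

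\subsection{Randomization procedure}

We work in the setting of \cite{LM2}. Fix an even function $0 \leq \psi \in C_c^\infty(\bR^3)$, supported in the unit ball, whose translates $\psi(\cdot-k)$, $k \in \bZ^3$, sum to $1$. Let $P_k$ be the Fourier multiplier with symbol $\psi(\xi-k)$, and write $\bZ^3$ as a disjoint union $\cI \cup (-\cI) \cup \{0\}$.

Let $\{h_k\}_{k \in \bZ^3}$ be complex random variables on a probability space $(\Omega, \mathcal A, \bP)$ with $h_{-k} = \overline{h_k}$. We require the real variables $h_0$, $\operatorname{Re} h_k$, $\operatorname{Im} h_k$, $k \in \cI$, to be independent with mean zero, and each such variable $Y$ to obey
\begin{equation} \label{equ:subgaussian}
 \bE\, e^{\gamma Y} \leq e^{c\gamma^2} \quad \text{for all } \gamma \in \bR,
\end{equation}
with a common constant $c$. Let $\{l_k\}_{k \in \bZ^3}$ be a second family with the same properties. The randomization of a real-valued pair $f = (f_1,f_2) \in \cH^s := H^s_x(\bR^3) \times H^{s-1}_x(\bR^3)$ is
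\begin{equation} \label{equ:randomization}
 f^\omega = (f_1^\omega, f_2^\omega) := \Bigl( \sum_{k \in \bZ^3} h_k(\omega) P_k f_1, \ \sum_{k \in \bZ^3} l_k(\omega) P_k f_2 \Bigr).
\end{equation}
The series converge in $L^2(\Omega; \cH^s)$, and their sums are real-valued. The corresponding free wave is
\begin{equation} \label{equ:free}
 u_f^\omega(t) = \cos(t|\nabla|) f_1^\omega + \frac{\sin(t|\nabla|)}{|\nabla|} f_2^\omega.
\end{equation}

\subsection{Statement of the main result}

\begin{theorem} \label{thm:main}
 Let $3<p<5$ and $\frac{p-3}{p-1}<s<1$, and let $f \in \cH^s$ be real-valued. For almost every $\omega \in \Omega$, equation \eqref{equ:ivp} with data $f^\omega$ has a global solution
 \[
  (u, \partial_t u) \in (u_f^\omega, \partial_t u_f^\omega) + C\bigl(\bR; H^1_x(\bR^3) \times L^2_x(\bR^3)\bigr).
 \]
 It is unique in the sense that $v = u - u_f^\omega$ is the only solution of
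 \begin{equation} \label{equ:forced_main}
  \left\{ \begin{aligned}
   -\partial_t^2 v + \Delta v &= F(u_f^\omega + v) \text{ on } \bR \times \bR^3, \\
   (v, \partial_t v)|_{t=0} &= (0,0)
  \end{aligned} \right.
 \end{equation}
 with $(v, \partial_t v) \in C\bigl(\bR; H^1_x(\bR^3) \times L^2_x(\bR^3)\bigr)$ and $v \in L^{\frac{2p}{p-3}}_{t,loc} L^{2p}_x(\bR \times \bR^3)$.
\end{theorem}

\begin{remark}
 Since $\frac{p-3}{p-1} < \frac{p-1}{p+1}$, this contains \cite[Theorem 1.1]{LM2}, with the same uniqueness class. The larger range is known from \cite{SX, La}, and our contribution is the proof. We do not treat the endpoint $s = \frac{p-3}{p-1}$ of \cite{La}.
\end{remark}

The method is suggested by the oscillator $\ddot y + F(y) = 0$, whose solutions of amplitude $a$ have period proportional to $a^{-(p-1)/2}$. Where $v$ takes the value $y$, we average the nonlinear force over a time of this order. Writing $z = u_f^\omega$ and $\lambda(y) = (1+|y|)^{\frac{p-1}{2}}$, we set
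\begin{equation} \label{equ:averaged_force}
 \begin{aligned}
  \Phi(t,x,y) &= F\bigl(y + z(t,x)\bigr) - F\bigl(z(t,x)\bigr), \\
  g(t,x,y) &= \lambda(y) \int_t^{t + 1/\lambda(y)} \Phi(\tau,x,y) \, d\tau, \qquad G(t,x,y) = \int_0^y g(t,x,\eta) \, d\eta,
 \end{aligned}
\end{equation}
and we use $G$ as the potential in the energy functional
\begin{equation} \label{equ:energy}
 E(t) = \int_{\bR^3} \frac12 |\nabla_x v|^2 + \frac12 |\partial_t v|^2 + \frac12 |v|^2 + G\bigl(t,x,v(t,x)\bigr) \, dx.
\end{equation}
Two errors appear in $E'(t)$. One is $g - \Phi$, which favors a short window, and the other is $\partial_t G$, which favors a long one. If $z$ is bounded and H\"older continuous in time with exponent $\frac{p-3}{p-1}$, the single inequality \eqref{equ:key} controls both by the energy density. The randomness is needed only to supply this regularity of $z$.

\begin{remark}
 Several of the underlying ideas are borrowed. The scheme of local theory followed by a Gronwall argument is that of \cite{BT2}. Placing the free wave inside the potential energy, and adding the term $\frac12 |v|^2$, are taken from \cite{LM2}. Smoothing a H\"older coefficient on the time scale of one oscillation is the classical device of Colombini, De Giorgi and Spagnolo \cite{CDS} for linear hyperbolic equations, where that scale is the inverse of the Fourier frequency. Here the amplitude-dependent frequency $\lambda(v(t,x))$ takes its place. Amplitude and frequency are also coupled in \cite{SX}, where $|v|$ is cut at a height depending on the dyadic block. We are not aware of an earlier use of the functional \eqref{equ:energy}.
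\end{remark}

\subsection{Notation}

Throughout, $3<p<5$ is fixed and
\[
 \alpha = \frac{p-3}{p-1}, \qquad q = \frac{2p}{p-3}.
\]
The notation $a \lesssim b$ means $a \leq Cb$, where $C$ depends only on $p$ unless we say otherwise. We normalize $\|(w_0,w_1)\|_{\cH^1}^2 = \|w_0\|_{L^2}^2 + \|\nabla_x w_0\|_{L^2}^2 + \|w_1\|_{L^2}^2$. The space $C^\alpha$ consists of the bounded, uniformly $\alpha$-H\"older functions. For a compact interval $I$ we put $S(I) = L^q_t L^{2p}_x(I \times \bR^3)$, and $X(I)$ denotes the Banach space of real-valued $w \in S(I)$ with $(w, \partial_t w) \in C(I; \cH^1)$, normed by
\[
 \|w\|_{X(I)} = \sup_{t \in I} \|(w(t), \partial_t w(t))\|_{\cH^1} + \|w\|_{S(I)}.
\]

\medskip

\noindent {\it Organization of the paper:} Section~\ref{sec:preliminaries} states the two classical linear results that we quote and proves that the random free wave is H\"older continuous. Section~\ref{sec:proof} contains the local theory, the energy estimate and the proof of Theorem~\ref{thm:main}.

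\section{Preliminaries} \label{sec:preliminaries}

\subsection{Deterministic preliminaries}

We need the Strichartz estimate for the pair $(q,2p)$, which satisfies $\frac1q + \frac{1}{2p} < \frac12$ and $\frac1q + \frac{3}{2p} = \frac12$, together with the linear energy identity.

\begin{proposition}[Strichartz estimate and energy identity; \cite{GV, LS}] \label{prop:linear}
 Let $I = [t_0,t_0+\delta]$ with $\delta \leq 1$, and let $(w_0,w_1) \in \cH^1$ and $R \in L^1_t L^2_x(I \times \bR^3)$ be real-valued. The solution of $-\partial_t^2 w + \Delta w = R$ with data $(w_0,w_1)$ at time $t_0$ belongs to $X(I)$, and
 \begin{equation} \label{equ:strichartz}
  \|w\|_{X(I)} \leq C_0 \bigl( \|(w_0,w_1)\|_{\cH^1} + \|R\|_{L^1_t L^2_x(I \times \bR^3)} \bigr)
 \end{equation}
 with $C_0 = C_0(p)$. Moreover, $\|(w, \partial_t w)\|_{\cH^1}^2$ is absolutely continuous in $t$, and
 \begin{equation} \label{equ:linear_energy}
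  \frac{d}{dt} \, \frac12 \|(w, \partial_t w)\|_{\cH^1}^2 = \int_{\bR^3} (w - R) \, \partial_t w \, dx \quad \text{for a.e. } t \in I.
 \end{equation}
\end{proposition}

The second result is the Sobolev embedding in space-time \cite[Chapter 6]{BL}. Let $D = (1 - \partial_t^2 - \Delta)^{1/2}$ on $\bR^4$ and $\|w\|_{W^{s,r}(\bR^4)} = \|D^s w\|_{L^r(\bR^4)}$. Then
\begin{equation} \label{equ:sobolev}
 W^{s,r}(\bR^4) \hookrightarrow C^\alpha(\bR^4) \quad \text{if } 1<r<\infty \text{ and } s - \tfrac4r > \alpha.
\end{equation}

\subsection{Probabilistic preliminaries}

We use the following Khintchine inequality, cf.\ \cite[Lemma 3.1]{BT1}. For $2 \leq r < \infty$ and finitely many complex numbers $c_k$,
\begin{equation} \label{equ:khintchine}
 \Bigl\| \sum_k c_k h_k \Bigr\|_{L^r(\Omega)} + \Bigl\| \sum_k c_k l_k \Bigr\|_{L^r(\Omega)} \leq C(r,c) \Bigl( \sum_k |c_k|^2 \Bigr)^{1/2}.
\end{equation}
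Indeed, after pairing $k$ with $-k$ and taking real and imaginary parts, it suffices to consider $Y = \sum_n a_n Y_n$, where the $Y_n$ are independent and satisfy \eqref{equ:subgaussian}, and the $a_n$ are real with $\sum_n a_n^2 = 1$. In that case $\bE |Y|^r \leq C(r) \, \bE (e^Y + e^{-Y}) \leq 2 C(r) e^c$.

The next lemma is the only probabilistic input. It is a space-time version of the usual combination of \eqref{equ:khintchine} with the unit-scale Bernstein inequality, as found in \cite{LM1, LM2, OP}.

\begin{lemma} \label{lem:holder}
 Let $\alpha<s<1$ and $f \in \cH^s$. Almost surely, $u_f^\omega$ belongs to $L^\infty_t L^2_x \cap C^\alpha$ on $[-T,T] \times \bR^3$ for every $T>0$.
\end{lemma}

\begin{proof}
 The $L^\infty_t L^2_x$ bound holds whenever $f^\omega \in \cH^s$, because
 \begin{equation} \label{equ:symbol}
  \frac{|\sin(t|\xi|)|}{|\xi|} \lesssim \frac{\langle t \rangle}{\langle \xi \rangle}.
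 \end{equation}
 For the H\"older bound it is enough to treat a fixed integer $T \geq 1$. Choose $2 \leq r < \infty$ with $s - \frac4r > \alpha$. Let $\chi(t)$ be the inverse Fourier transform of a nonzero, even, non-negative bump function supported in $[-\frac1T, \frac1T]$, so that $\chi$ is a Schwartz function and $\chi>0$ on $[-T,T]$. In this proof, constants may depend on $s$, $r$, $\chi$ and $c$. By \eqref{equ:symbol} we have, in $L^2(\Omega \times \bR^4)$,
 \[
  \chi u_f^\omega = \sum_k h_k a_k + \sum_k l_k b_k,
 \]
 where
 \[
  a_k = \chi(t) \cos(t|\nabla|) P_k f_1, \qquad b_k = \chi(t) \frac{\sin(t|\nabla|)}{|\nabla|} P_k f_2.
 \]
 The space-time Fourier transforms of $a_k$ and $b_k$ are supported in
 \[
  \bigl\{ (\tau,\xi) : |\xi - k| \leq 1, \ \bigl| |\tau| - |\xi| \bigr| \leq 1 \bigr\}.
 \]
 This set has measure $\lesssim 1$, and on it $|\tau| + |\xi| \lesssim \langle k \rangle$. The Hausdorff-Young and H\"older inequalities and Plancherel's theorem therefore give
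 \begin{align*}
  \|D^s a_k\|_{L^r(\bR^4)} &\lesssim \langle k \rangle^s \|a_k\|_{L^2(\bR^4)} \lesssim \|P_k f_1\|_{H^s_x}, \\
  \|D^s b_k\|_{L^r(\bR^4)} &\lesssim \langle k \rangle^s \|b_k\|_{L^2(\bR^4)} \lesssim \|P_k f_2\|_{H^{s-1}_x},
 \end{align*}
 where the last step uses \eqref{equ:symbol}. Applying \eqref{equ:khintchine} at each point $(t,x)$ and then Minkowski's inequality, we find for every finite $\Lambda \subset \bZ^3$ that
 \[
  \Bigl\| \sum_{k \in \Lambda} h_k D^s a_k \Bigr\|_{L^r(\Omega \times \bR^4)}^2 \lesssim \sum_{k \in \Lambda} \|D^s a_k\|_{L^r(\bR^4)}^2 \lesssim \sum_{k \in \Lambda} \|P_k f_1\|_{H^s_x}^2,
 \]
 and likewise for $\sum l_k D^s b_k$. Since $\sum_k \psi(\xi-k)^2 \leq 1$, both series converge in $L^r(\Omega; W^{s,r}(\bR^4))$. By \eqref{equ:sobolev}, $\chi u_f^\omega \in C^\alpha(\bR^4)$ almost surely, and it remains to divide by $\chi$ on $[-T,T]$.
\end{proof}

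\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

The rest of the argument is deterministic and concerns the equation
\begin{equation} \label{equ:forced}
 -\partial_t^2 v + \Delta v = F(z+v)
\end{equation}
for a given real-valued function $z$. We start with the standard local theory.

\begin{lemma} \label{lem:lwp}
 For each $M>0$ there is $\delta \in (0,1]$ such that, whenever
 \[
  \|(v_0,v_1)\|_{\cH^1} + \|z\|_{S([t_0,t_0+1])} \leq M,
 \]
 equation \eqref{equ:forced} has a solution $v \in X([t_0,t_0+\delta])$ with data $(v_0,v_1)$ at time $t_0$. If $z \in S(J)$ for a compact interval $J$, then two solutions in $X(J)$ with the same data at the left endpoint of $J$ coincide.
\end{lemma}

\begin{proof}
 We have $|F(a) - F(b)| \leq p(|a|+|b|)^{p-1} |a-b|$ and $1 - \frac pq = \frac{5-p}{2} > 0$. H\"older's inequality on $I \times \bR^3$ thus yields, with $S = S(I)$,
 \begin{align*}
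  \|F(z+v)\|_{L^1_t L^2_x} &\leq |I|^{\frac{5-p}{2}} \|z+v\|_S^p, \\
  \|F(z+v) - F(z+w)\|_{L^1_t L^2_x} &\lesssim |I|^{\frac{5-p}{2}} \bigl( \|z\|_S + \|v\|_S + \|w\|_S \bigr)^{p-1} \|v-w\|_S.
 \end{align*}
 Take $I = [t_0,t_0+\delta]$ and map $v$ to the solution of the linear equation with source $F(z+v)$ and data $(v_0,v_1)$. By \eqref{equ:strichartz}, this map is a contraction of the closed ball of radius $2C_0M$ in $X(I)$ once $\delta^{\frac{5-p}{2}} M^{p-1}$ is small enough. This proves existence.

 If two solutions $v, w \in X(J)$ have the same data at some time $t_1$, then the second estimate and \eqref{equ:strichartz} give $\|v-w\|_{X(I)} \leq \frac12 \|v-w\|_{X(I)}$ on a short interval $I \subset J$ starting at $t_1$. The length of $I$ can be chosen independently of $t_1$, so $v=w$ on $J$.
\end{proof}

The main step is the following a priori bound.

\begin{proposition} \label{prop:energy}
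 Let $T>0$ and $K \geq 1$. Suppose that $z \in L^\infty_t L^2_x([0,T+1] \times \bR^3)$ is continuous and that, for all $t, \tau \in [0,T+1]$ and $x \in \bR^3$,
 \[
  |z(t,x)| \leq K, \qquad |z(\tau,x) - z(t,x)| \leq K |\tau-t|^\alpha.
 \]
 If $T' \leq T$ and $v \in X([0,T'])$ solves \eqref{equ:forced} with zero data at $t=0$, then
 \[
  \sup_{t \in [0,T']} \|(v(t), \partial_t v(t))\|_{\cH^1}^2 \leq e^{C K^{p-1} T} \|z\|_{L^{2p}([0,T] \times \bR^3)}^{2p},
 \]
 where $C$ depends only on $p$.
\end{proposition}

\begin{proof}
 Define $\Phi$, $g$, $G$ by \eqref{equ:averaged_force} and $E$ by \eqref{equ:energy}. We omit the variable $x$, write $\lambda = \lambda(y) = (1+|y|)^{\frac{p-1}{2}}$, and put $A = p(p-1)K^{p-1}$.

 \medskip

 \noindent {\bf Step 1: Pointwise bounds.} We have
 \begin{equation} \label{equ:Phi}
  \Phi(t,y) = p \int_0^y |\eta + z(t)|^{p-1} \, d\eta.
 \end{equation}
 Among intervals of length $|y|$, the integral of $|\cdot|^{p-1}$ is smallest on the one centered at the origin. Hence $\Phi$ has the sign of $y$, and $2^{1-p} |y|^p \leq |\Phi| \leq A \lambda^2 |y|$. The time average $g$ inherits these properties. It follows that $G \gtrsim |y|^{p+1}$, and therefore
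 \begin{equation} \label{equ:coercive}
  \lambda^2 y^2 \lesssim y^2 + |y|^{p+1} \lesssim y^2 + G(t,y).
 \end{equation}
 Now let $t \leq \tau \leq t + 1/\lambda$. Then $|z(\tau) - z(t)| \leq K \lambda^{-\alpha} = K (1+|y|)^{-\frac{p-3}{2}}$, so the mean value theorem applied in \eqref{equ:Phi} gives
 \begin{equation} \label{equ:key}
  |\Phi(\tau,y) - \Phi(t,y)| \leq p(p-1) \, |y| \, (|y|+K)^{p-2} \, K (1+|y|)^{-\frac{p-3}{2}} \leq A \lambda |y|.
 \end{equation}
 We use this twice. Averaging in $\tau$ bounds $g - \Phi$. Taking $\tau = t + 1/\lambda$ bounds
 \[
  \partial_t g(t,y) = \lambda \bigl( \Phi(t + 1/\lambda, y) - \Phi(t,y) \bigr)
 \]
 by $A \lambda^2 |y|$, which we then integrate in $y$, noting that $\lambda$ increases with $|y|$. The result is
 \begin{equation} \label{equ:errors}
  |g - \Phi| \leq A \lambda |y|, \qquad |\partial_t G| \leq A \lambda^2 y^2.
 \end{equation}

 \medskip

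 \noindent {\bf Step 2: The Gronwall argument.} The functions $g$ and $\partial_t g$ are continuous, so $G$ is $C^1$ in $(t,y)$. Since $v \in C^1_t L^2_x$, the function $t \mapsto v(t,x)$ is absolutely continuous for almost every $x$, and for such $x$
 \[
  \frac{d}{dt} \bigl[ G(t,v) \bigr] = g(t,v) \, \partial_t v + (\partial_t G)(t,v).
 \]
 By Step 1, the right side is $\lesssim A (|v| + |v|^p)(|\partial_t v| + |v|)$. This is integrable on $[0,T'] \times \bR^3$, because $|v|^p \in L^1_t L^2_x$ and $v, \partial_t v \in L^\infty_t L^2_x$. We integrate in $x$, using Fubini's theorem, and add \eqref{equ:linear_energy} with $R = F(z+v) = \Phi(t,v) + F(z)$. Thus $E$ is absolutely continuous, $E(0)=0$, and for almost every $t$,
 \[
  E'(t) = \int_{\bR^3} \bigl( v - F(z) + (g - \Phi)(t,v) \bigr) \, \partial_t v + (\partial_t G)(t,v) \, dx.
 \]
 From \eqref{equ:errors}, the inequality $ab \leq \frac12 a^2 + \frac12 b^2$, and \eqref{equ:coercive}, we conclude that
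 \[
  E'(t) \leq \int_{\bR^3} \frac12 |z|^{2p} + 2A \bigl( |\partial_t v|^2 + \lambda(v)^2 v^2 \bigr) \, dx \leq \frac12 \|z(t)\|_{L^{2p}_x}^{2p} + C K^{p-1} E(t).
 \]
 As $\|(v, \partial_t v)\|_{\cH^1}^2 \leq 2E$, the claim follows from Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Fix $\omega$ for which the conclusion of Lemma~\ref{lem:holder} holds, and let $z = u_f^\omega$ and $T>0$. On $[0,T+1] \times \bR^3$, the function $z$ satisfies the hypotheses of Proposition~\ref{prop:energy} for some $K$, and it belongs to $L^\infty_t (L^2_x \cap L^\infty_x) \subset L^\infty_t L^{2p}_x$. The proposition therefore bounds the $\cH^1$ norm of any solution of \eqref{equ:forced_main} in $X([0,T'])$, uniformly in $T' \leq T$. Consequently Lemma~\ref{lem:lwp} can be applied repeatedly with one value of $\delta$, and after finitely many steps we obtain a solution in $X([0,T])$. By the same lemma it is unique in this space, so the solutions for different $T$ are compatible. Negative times are treated by replacing $z(t)$ with $z(-t)$. This gives the unique global solution $v$ of \eqref{equ:forced_main} in the stated class, and $u = u_f^\omega + v$ solves \eqref{equ:ivp} with data $f^\omega$.
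\end{proof}

\end{document}
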